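\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\ssu}{\mathit{ss}}
\newcommand{\ssr}{\widetilde{\mathit{ss}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}

\title{A short proof that the divisibility of Lee classes gives slice-torus invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sano and Sato proved that, for every prime element $c$ of a principal ideal domain, the $c$-divisibility of the reduced Lee class defines a slice-torus invariant $\ssr_c$. We give a short proof. It is based on a projection onto the Lee class which commutes with all local chain maps. This projection yields two link invariants that agree on knots, and the slice genus bound follows by counting bands. The proof needs no formula for the Reidemeister maps, no maps induced by movies of surfaces, no Lee classes of other orientations, and no mirror duality.
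\end{abstract}

\section{Introduction}

Rasmussen \cite{Ras10} used Lee's deformation \cite{Lee05} of Khovanov homology \cite{Kho00} to construct the \textit{$s$-invariant}, and with it gave a combinatorial proof of the Milnor conjecture. The properties of $s$ needed for that proof are collected in the following notion \cite{Liv04,Lew14}.

\begin{definition}
A homomorphism $\nu$ from the smooth knot concordance group to $\RR$ is called a \textit{slice-torus invariant} if
\begin{itemize}
\item[] (Slice) \ $|\nu(K)| \le 2g_4(K)$ for all knots $K$, where $g_4$ is the slice genus;
\item[] (Torus) \ $\nu(T_{p,q}) = (p-1)(q-1)$ for all positive torus knots $T_{p,q}$.
\end{itemize}
\end{definition}

Sano and Sato found a family of such invariants. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1]{SS24}}]\label{thm:1}
Let $R$ be a principal ideal domain and $c \in R$ a prime element. Let $D$ be a pointed diagram of a knot $K$, with writhe $w(D)$ and $r(D)$ Seifert circles, and let $d_c(D)$ be the $c$-divisibility of its reduced Lee class modulo torsion. Then
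\[
\ssr_c(K) = 2d_c(D) + w(D) - r(D) + 1
\]
depends only on $K$, and $\ssr_c$ is a slice-torus invariant.
\end{theorem}

The proof in \cite{SS24}, which builds on \cite{San20}, has two laborious parts. First, the image of the Lee class is computed under each Reidemeister map; such a computation is also made in the later diagrammatic treatment \cite{KiS25}. Second, chain maps are constructed for cobordisms of pointed links, and the Lee classes of all orientations are followed through a movie. One could also reach Theorem~\ref{thm:1} through the local equivalence classes of Lewark \cite{Lew24} and Dunfield--Lipshitz--Sch\"utz \cite{DLS23}. That route starts from the fact that a connected cobordism of knots induces an isomorphism on localized homology. As explained in \cite[Section 4]{Lew24}, this fact again rests on following Lee classes through each Reidemeister and Morse move, in the manner of \cite[Proposition 4.1]{Ras10}.

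We remove both parts by means of one operator, a projection $P$ onto the line spanned by the Lee class.
\begin{enumerate}
\item The operator $P$ can be written using any one point on each link component, so it commutes with every local chain map. Hence a Reidemeister map sends the Lee class to a unit multiple of the Lee class. Over $\ZZ[h^{\pm1}]$ the grading determines this unit up to sign, and nothing remains to be computed.
\item The divisibility of the Lee class can be measured in the homology lattice $M$ or in its projection $PM$. This gives two link invariants $\nu_-$ and $\nu_+$, which agree on knots, change by at most $1$ under a band move, and change by $-1$ and $+1$ respectively when a split unknot is added. These three properties imply (Slice).
\end{enumerate}
The only theorem on Khovanov homology that we quote for Theorem~\ref{thm:1} is its local invariance under Reidemeister moves (Proposition~\ref{prop:inv}). Otherwise we use Reidemeister's theorem, the band presentation of a surface in $B^4$, and the K\"unneth theorem.

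Several of the ideas have earlier sources. The idempotents that make up $P$ are those of Bar-Natan and Morrison's proof of Lee's theorem \cite{BM06}. The homotopy that moves a point past a crossing appears in \cite{HN13,Ali19,SS24}, and we include its proof. Reading off a power of $h$ from the grading is standard; see for instance \cite[Section 5]{Lew24}. Bounding the slice genus by a pair of link invariants and a normal form for the surface is modelled on the treatment of $\tau$ in grid homology \cite[Chapter 8]{OSS15}, \cite{Sar11}. The additivity and torus knot arguments are essentially those of \cite{SS24}. Our contribution is the use of $P$ in (1) and (2).

For completeness we also give a short proof of the comparison with the Rasmussen invariant $s^F$ over a field $F$, using an operator of Khovanov and Sano \cite{KhS25}. Here $\ssu_c$ is the unreduced invariant of \cite{San20}.

\begin{theorem}[{\cite[Theorem 2]{SS24}}]\label{thm:2}
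If $(R,c) = (F[h],h)$ for a field $F$, then $\ssr_c = \ssu_c = s^F$.
\end{theorem}

We do not revisit the computer calculations of \cite{SS24}.

Section~\ref{sec:kh} fixes conventions and constructs $P$. Section~\ref{sec:inv} defines $\nu_\pm$ and proves Theorem~\ref{thm:1}. Section~\ref{sec:unred}, which is not needed for Theorem~\ref{thm:1}, proves Theorem~\ref{thm:2}.

\section{Khovanov homology}\label{sec:kh}

Links are smooth, oriented and \textit{pointed}: they carry a base point $*$. Diagrams are drawn on $S^2$. Points on a diagram are never crossings, and an \textit{arc} is a component of the diagram with its crossings removed.

\subsection{Reduced Khovanov homology}

Let $\Lambda$ be a commutative ring with a chosen element $h$. Put $A = \Lambda[X]/(X^2 - hX)$ and $Y = h - X$. This is a Frobenius algebra, with multiplication $m$ and comultiplication $\Delta(a) = (a \otimes 1)(X \otimes 1 + 1 \otimes X - h)$. We have
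\begin{equation}\label{eq:XY}
XY = 0,\quad X^2 = hX,\quad Y^2 = hY,\quad \Delta X = X \otimes X,\quad \Delta Y = -Y \otimes Y,
\end{equation}
and, as multiplication operators,
\begin{equation}\label{eq:neck}
m\Delta = 2X - h,\qquad \Delta m = X \otimes 1 + 1 \otimes X - h.
\end{equation}

Let $C(D;\Lambda)$ be the Khovanov complex of a diagram $D$ built from $A$. Each state of $D$ contributes a tensor product with one factor $A$ for each of its circles. For a point $x$ on $D$, let $X_x$ and $Y_x$ denote multiplication by $X$ and $Y$ on the factor of the circle through $x$. All these operators are chain maps and commute with each other.

\begin{definition}
The \textit{reduced complex} is $\tC(D;\Lambda) = X_*\,C(D;\Lambda)$, and its homology is denoted by $\tH(D;\Lambda)$.
\end{definition}

Thus in $\tC$ the circle through $*$, called the \textit{marked circle}, contributes the factor $XA = \Lambda X$. The reduced complex is free of finite rank and is compatible with change of rings. Over $\ZZ[h]$ and $\ZZ[h^{\pm1}]$ it has a quantum grading with $\deg h = -2$. A tensor product of $1$'s and $X$'s in a state $u$ has degree
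\[
\#\{1\} - \#\{X\} + |u| + n_+ - 2n_- + 1,
\]
where $|u|$ is the number of $1$-resolutions and $n_\pm$ are the numbers of positive and negative crossings.

\begin{proposition}[{\cite[Theorem 1]{BN05}, \cite[Proposition 6]{Kho06}}]\label{prop:inv}
Let $D$ and $D'$ differ by a Reidemeister move in a disk $B$. There are mutually inverse, grading-preserving chain homotopy equivalences between $C(D;\ZZ[h])$ and $C(D';\ZZ[h])$. The maps and the homotopies commute with $X_x$ for every $x \notin B$.
\end{proposition}

The last sentence expresses the locality of Bar-Natan's construction: the maps and homotopies are combinations of cobordisms that are products outside $B$. In particular, they restrict to the reduced complexes if $* \notin B$.

\subsection{Lee classes}

Shade the regions of $D$ like a checkerboard, so that the region to the left of $*$ is black. Give an arc the \textit{label} $X$ if the region to its left is black, and $Y$ otherwise. For a point $x$, let $Z_x$ be $X_x$ or $Y_x$ according to the label of its arc.

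At a crossing drawn with both strands pointing upward, the two left ends have one label and the two right ends have the other. Consequently:
\begin{itemize}
\item[(a)] the label changes whenever a strand passes through a crossing;
\item[(b)] in the oriented resolution, each Seifert circle has a single label, and the two circles meeting at a crossing have different labels;
\item[(c)] every other state has a circle that contains both labels.
\end{itemize}

\begin{definition}
The \textit{reduced Lee cycle} $\alpha(D) \in \tC(D;\Lambda)$ is the tensor product of the labels of the Seifert circles, placed in the oriented resolution.
\end{definition}

It is a cycle by (b) and $XY = 0$, and we use the same symbol for its homology class. The oriented resolution has $|u| = n_-$, so the quantum degree of $\alpha(D)$ is
\[
\kappa(D) = w(D) - r(D) + 1.
\]

\begin{remark}
For $(\Lambda,h) = (R,c)$, this agrees up to sign with the cycle of \cite{SS24}. That paper allows any algebra $R[X]/((X-a)(X-b))$ with $b - a = c$, which becomes ours on renaming $X - a$ as $X$. It may also use the opposite shading, in which case its reduced complex is $Y_*C$. The ring automorphism of $A$ exchanging $X$ and $Y$ commutes with $m$ and anticommutes with $\Delta$. Apply it to all tensor factors, and multiply the state $u$ by $(-1)^{t}$, where $t$ is the number of splits on an edge path from the all-zero state to $u$. (The number $t$ is determined by $|u|$ and the change in the number of circles.) The result is a chain automorphism of $C$ that exchanges the two conventions.
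\end{remark}

\begin{proposition}\label{prop:P}
Suppose that $h$ is invertible in $\Lambda$. Let $E$ be a finite set of points on $D$ that meets every link component, and let $P$ be the endomorphism of $\tH(D;\Lambda)$ induced by $\prod_{x \in E} h^{-1}Z_x$. Then $P$ is independent of $E$, and it is a projection onto $\Lambda\,\alpha(D)$, which is free of rank one. If $D$ is a knot diagram, then $P$ is the identity.
\end{proposition}

\begin{proof}
Let $x$ and $y$ lie on one strand, just before and just after a crossing. Up to a shift, $C(D)$ is the cone of the saddle map $f\colon C(D_0) \to C(D_1)$ between the two resolutions of this crossing. Let $g\colon C(D_1) \to C(D_0)$ be the reverse saddle map. In both resolutions $x$ and $y$ lie on different local strands, so by \eqref{eq:neck} both $gf$ and $fg$ equal $X_x + X_y - h$. Thus $g$, regarded as a map from the cone to itself, is a null-homotopy of
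\[
X_x + X_y - h = \pm(Z_x - Z_y),
\]
where the equality follows from (a). Since $g$ commutes with $X_*$, it preserves $\tC$. So the action of $h^{-1}Z_x$ on $\tH$ depends only on the component containing $x$. These operators are commuting idempotents, and hence $P$ is independent of $E$.

Now let $E$ contain a point of every arc. By (c) and $XY = 0$, the product vanishes on all states but the oriented resolution. On that state it is the projection onto $\Lambda\,\alpha(D)$, because $A = \Lambda X \oplus \Lambda Y$. Hence $\Lambda\,\alpha(D) \cong \Lambda$ is a direct summand of the complex, with zero differential, and $P$ is the projection onto its homology.

For a knot, take $E = \{*\}$ instead. The operator $h^{-1}X_*$ is the identity on $\tC$.
\end{proof}

\section{The invariant $\ssr_c$}\label{sec:inv}

Fix a principal ideal domain $R$ with fraction field $Q$, and a prime element $c \in R$. In $R$ and in $Q$ we take $h = c$.

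\subsection{Two divisibilities}

Let $M(D)$ be the image of $\tH(D;R)$ in $\tH(D;Q) = \tH(D;R) \otimes_R Q$. It is a copy of $\tH(D;R)/\Tor$. The projection $P$ acts on $\tH(D;Q)$.

\begin{definition}
For a link diagram $D$, put
\begin{align*}
d_-(D) &= \max\{\,n \in \ZZ \mid c^{-n}\alpha(D) \in M(D)\,\},\\
d_+(D) &= \max\{\,n \in \ZZ \mid c^{-n}\alpha(D) \in PM(D)\,\},
\end{align*}
and $\nu_\pm(D) = 2d_\pm(D) + \kappa(D)$.
\end{definition}

The maxima exist, since $\alpha(D) \in M(D) \cap Q\,\alpha(D) \subset PM(D)$ and $PM(D)$ is a finitely generated $R$-submodule of the line $Q\,\alpha(D)$. By definition $d_-(D)$ is the divisibility $d_c(D)$ of Theorem~\ref{thm:1}. For a knot diagram $P$ is the identity, so
\begin{equation}\label{eq:knot}
\nu_+(D) = \nu_-(D) = 2d_c(D) + w(D) - r(D) + 1.
\end{equation}

The next lemma handles Reidemeister moves and band moves at the same time.

\begin{lemma}\label{lem:local}
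Let $D$ and $D'$ agree outside a disk $B$ that contains neither $*$ nor a whole component of either diagram. Let $f\colon \tC(D;\ZZ[h]) \to \tC(D';\ZZ[h])$ be a chain map of quantum degree $k$ that commutes with $X_x$ for all $x \notin B$. Then
\[
f(\alpha(D)) = \lambda\,\alpha(D') \quad\text{in } \tH(D';\ZZ[h^{\pm1}])
\]
for some $\lambda \in \ZZ[h^{\pm1}]$. If $\lambda$ is a unit, then $\nu_\pm(D') \ge \nu_\pm(D) + k$.
\end{lemma}

\begin{proof}
The shadings of $D$ and $D'$ agree near $*$, so shadings and labels agree everywhere outside $B$. Choose a set $E$ outside $B$ that meets all components of both diagrams. Proposition~\ref{prop:P} then shows that $fP = Pf$ on homology, both over $\ZZ[h^{\pm1}]$ and over $Q$. This gives the first assertion.

If $\lambda$ is a unit, then $\lambda = \pm h^j$, and comparing degrees gives $\kappa(D') = \kappa(D) + k + 2j$. Now set $h = c$. The map $f$ sends $M(D)$ into $M(D')$, hence $PM(D)$ into $PM(D')$, and it sends $c^{-n}\alpha(D)$ to $\pm c^{j-n}\alpha(D')$. Therefore $d_\pm(D') \ge d_\pm(D) - j$, and the inequality follows.
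\end{proof}

\subsection{Properties of $\nu_\pm$}

\begin{proposition}\label{prop:welldef}
The numbers $\nu_\pm$ are invariants of pointed links. In particular, $\ssr_c(K) = \nu_-(K) = \nu_+(K)$ is an invariant of the knot $K$.
\end{proposition}

\begin{proof}
Two diagrams of a pointed link are related by isotopies of $S^2$ and Reidemeister moves away from $*$, because a strand that would cross $*$ can be swept around the other side of the sphere instead \cite[Section 3]{Kho03}. For one such move, apply Lemma~\ref{lem:local} with $k = 0$ to the two maps of Proposition~\ref{prop:inv}. They are inverse on homology, so their two factors $\lambda$ have product $1$. Thus $\nu_\pm(D') \ge \nu_\pm(D) \ge \nu_\pm(D')$.

All choices of base point on a knot give isotopic pointed knots, so the second statement follows from \eqref{eq:knot}.
\end{proof}

\begin{proposition}\label{prop:band}
If $L'$ is obtained from $L$ by an oriented band move away from $*$, then $|\nu_\pm(L') - \nu_\pm(L)| \le 1$.
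\end{proposition}

\begin{proof}
After shrinking the band, we have diagrams $D$ and $D'$ that differ by a saddle move in a disk. The saddle map $f$ applies $m$ or $\Delta$ in each state. It has degree $-1$ and commutes with the $X_x$ outside the disk. The two strands in the disk are antiparallel, so they have the same label. By \eqref{eq:XY}, $f(\alpha(D))$ is $h\,\alpha(D')$ if two Seifert circles merge, and $\pm\alpha(D')$ if one splits. Lemma~\ref{lem:local} gives $\nu_\pm(L') \ge \nu_\pm(L) - 1$, and the situation is symmetric in $L$ and $L'$.
\end{proof}

\begin{proposition}\label{prop:circle}
Adding a split unknot gives $\nu_\pm(L \sqcup \bigcirc) = \nu_\pm(L) \pm 1$. The $n$-component unlink $U_n$ has $\nu_\pm(U_n) = \pm(n-1)$.
\end{proposition}

\begin{proof}
Let $D'$ be $D$ together with a small circle, whose label we call $Z$. Then $\tC(D') = \tC(D) \otimes A$, the Lee cycle is $\alpha(D) \otimes Z$, and the projection is $P \otimes c^{-1}Z$. Since $\{1,Z\}$ is a basis of $A$ and $Z^2 = cZ$,
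\[
M(D') = (M(D) \otimes 1) \oplus (M(D) \otimes Z),\qquad PM(D') = PM(D) \otimes c^{-1}Z.
\]
So $d_-$ is unchanged and $d_+$ increases by $1$, while $\kappa$ decreases by $1$. For the second statement, note that the crossingless diagram of $U_1$ has $d_\pm = \kappa = 0$.
\end{proof}

\subsection{The slice-torus properties}

\begin{proposition}\label{prop:slice}
Every knot $K$ satisfies $|\ssr_c(K)| \le 2g_4(K)$.
\end{proposition}

\begin{proof}
Let $K$ bound a connected oriented surface $S \subset B^4$ of genus $g$. Ordering the critical points of the radial function by index gives the standard band presentation of $S$ (see \cite{KSS82} or \cite[Appendix B.5]{OSS15}). Namely, $S$ consists of a collar of $K$, then $l$ disks bounded by an unlink split from $K$, then $b$ disjoint oriented bands that turn $K \sqcup U_l$ into an unlink $U_n$, and finally $n$ disks capping off $U_n$. In particular $l - b + n = 1 - 2g$. Put $*$ on $K$, away from the bands.

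Consider the graph whose vertices are the $l+1$ components of $K \sqcup U_l$ and whose edges are the bands. It is connected because $S$ is. The $l$ bands of a spanning tree turn $K \sqcup U_l$ into a knot $J$, and the other $b - l$ bands turn $J$ into $U_n$. For either sign $\eps$, Propositions~\ref{prop:band} and~\ref{prop:circle} give
\begin{gather*}
\eps\,\ssr_c(K) + l = \eps\,\nu_\eps(K \sqcup U_l) \le \eps\,\nu_\eps(J) + l,\\
\eps\,\nu_{-\eps}(J) \le \eps\,\nu_{-\eps}(U_n) + b - l = 1 - n + b - l = 2g.
\end{gather*}
As $J$ is a knot, $\nu_\eps(J) = \nu_{-\eps}(J)$. Hence $\eps\,\ssr_c(K) \le 2g$.
\end{proof}

\begin{proposition}\label{prop:sum}
For all knots $K$ and $K'$, we have $\ssr_c(K \# K') = \ssr_c(K) + \ssr_c(K')$.
\end{proposition}

\begin{proof}
Join diagrams $D$ and $D'$ at their base points, and put the new base point on a connecting arc. All labels are preserved. In each state the two marked circles become one, which still carries $X$. This identifies $\tC(D \# D';R)$ with $\tC(D;R) \otimes_R \tC(D';R)$, and $\alpha(D \# D')$ with $\alpha(D) \otimes \alpha(D')$. Since $R$ is a principal ideal domain, the K\"unneth theorem gives $M(D \# D') = M(D) \otimes_R M(D')$.

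By Proposition~\ref{prop:P}, the modules $M(D)$ and $M(D')$ are free of rank one. Write $\alpha(D)$ and $\alpha(D')$ as $a$ and $a'$ times generators, with $a, a' \in R$. Then $d_c(D)$, $d_c(D')$ and $d_c(D \# D')$ are the exponents of the prime $c$ in $a$, $a'$ and $aa'$. So $d_c$ is additive, and so is $\kappa = w - (r - 1)$.
\end{proof}

\begin{proposition}\label{prop:torus}
For a positive torus knot, $\ssr_c(T_{p,q}) = (p-1)(q-1)$.
\end{proposition}

\begin{proof}
Let $D$ be the closure of the braid $(\sigma_1 \cdots \sigma_{p-1})^q$. Then $\kappa(D) = (p-1)q - p + 1 = (p-1)(q-1)$. All crossings are positive, so the oriented resolution lies in the lowest homological degree, where there are no nonzero boundaries. Thus $c^{-1}\alpha(D) \in M(D)$ would force the chain $\alpha(D)$ to be divisible by $c$ in $\tC(D;R)$. But this chain is a member of a basis, since $\{1,X\}$ and $\{1,Y\}$ are bases of $A$. Hence $d_c(D) = 0$.
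\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Propositions~\ref{prop:welldef}, \ref{prop:slice} and~\ref{prop:sum}, $\ssr_c$ is an additive knot invariant that vanishes on slice knots. Let $K$ and $K'$ be concordant, and let $J$ be the reversed mirror image of $K'$. Then $K \# J$ and $K' \# J$ are slice, so $\ssr_c(K) = -\ssr_c(J) = \ssr_c(K')$. Thus $\ssr_c$ is a homomorphism on the concordance group. The conditions (Slice) and (Torus) are Propositions~\ref{prop:slice} and~\ref{prop:torus}.
\end{proof}

\section{The unreduced counterpart}\label{sec:unred}

Let $(R,c) = (F[h],h)$, and let $D$ be a diagram of a knot $K$. By definition $\ssu_h(K) = 2d'(D) + \kappa(D)$, where $d'(D)$ is the $h$-divisibility of $\alpha(D)$ in the homology of $C(D;R)$ modulo torsion. We use the description of $s^F(K)$ as the quantum degree of a homogeneous generator of $\tH(D;F[h])/\Tor$ \cite[Proposition 3.8]{KWZ19}.

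\begin{proof}[Proof of Theorem~\ref{thm:2}]
The class $\alpha(D)$ is homogeneous, so $h^{-d_h(D)}\alpha(D)$ generates the graded rank one module $M(D)$. Its degree is $\kappa(D) + 2d_h(D)$, and therefore $s^F = \ssr_h$.

The inclusion $\tC \subset C$ gives $d_h(D) \le d'(D)$. For the reverse inequality we use the operator $h^{-1}(1 - \sigma)$ of \cite{KhS25}. Here $\sigma$ is the $F$-algebra automorphism of $A$ with $h \mapsto -h$ and $X \mapsto X - h$. It sends $X$ to $-Y$ and $Y$ to $-X$, and it fixes $\Delta(1)$. So it induces semilinear chain automorphisms of $C(D;R)$ and $C(D;Q)$, and on $C(D;R)$ it is the identity modulo $h$.

Put $n = d'(D)$. There is a cycle $z \in C(D;R)$ of the form $z = h^{-n}\alpha(D) + \partial y$ with $y \in C(D;Q)$. Then $z' = h^{-1}(z - \sigma z)$ is again a cycle in $C(D;R)$. Since $X_*\alpha(D) = h\,\alpha(D)$ and $X_*\sigma\alpha(D) = 0$, the cycle $X_*z' \in \tC(D;R)$ satisfies
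\[
X_*z' = h^{-n}\alpha(D) + \partial\bigl(h^{-1}X_*(y - \sigma y)\bigr) \quad\text{in } \tC(D;Q).
\]
Hence $h^{-n}\alpha(D) \in M(D)$, that is, $d_h(D) \ge d'(D)$.
\end{proof}

\end{document}
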